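\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\psd}{{\mathcal P}}
\newcommand{\Sos}[1]{{\Sigma{#1}^2}}
\newcommand{\gta}{{\mathfrak a}}
\newcommand{\gtb}{{\mathfrak b}}
\newcommand{\gtm}{{\mathfrak m}}
\newcommand{\gtn}{{\mathfrak n}}
\newcommand{\gtp}{{\mathfrak p}}
\newcommand{\ini}{\operatorname{In}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\veps}{\varepsilon}

\begin{document}

\title[Sums of squares via self-dual lattices]{Sums of squares in $2$-dimensional local rings\\ via self-dual lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
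Let $A$ be an excellent henselian local ring of dimension $2$ and embedding dimension at most $3$ with formally real residue field $\kappa$. Fernando listed the completions that $A$ can have if all its positive semidefinite elements are sums of squares, and proved the converse under additional hypotheses. We give short proofs of both theorems. A representation as a sum of squares in the field of fractions determines a self-dual lattice, and a sign test along lines and parabolas shows that this lattice has an orthogonal basis. The argument needs no finiteness assumption on $\kappa$, and it also settles the cases of order two that were left open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s1}

A basic question of real algebra asks in which commutative rings every nonnegative element is a sum of squares. By a \emph{point} of a ring $A$ we mean a homomorphism from $A$ to a real closed field, so points represent the elements of the real spectrum. An element of $A$ is \emph{positive semidefinite} if it is $\geq0$ at every point. These elements form a set $\psd(A)$ that contains the set $\Sos{A}$ of sums of squares, and the question is whether $\psd(A)=\Sos{A}$. Its quantitative companion is to bound the \emph{Pythagoras number} $p(A)\leq\infty$, the least number of squares that suffices for every element of $\Sos{A}$.

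\subsection*{Background}
For fields of characteristic $0$ the equality $\psd(A)=\Sos{A}$ is the theorem of Artin and Schreier \cite[Ch.~1]{bcr}. It fails for all excellent rings of real dimension $\geq3$ \cite{frs1}. Scheiderer \cite{sch1} studied local rings of dimension $1$ and proved the equality for regular semilocal rings of dimension $2$. The real analytic surface germs in $\R^3$ that satisfy it were determined by Ruiz and Fernando \cite{rz,fr,f1}. Fernando \cite{f2} then treated formally real residue fields that need not be real closed. His two main theorems are the subject of this article.

\subsection*{Main results}
In the next three statements, \emph{$(A,\gtm)$ is an excellent henselian local ring of dimension $2$ and embedding dimension $\leq3$ whose residue field $\kappa$ is formally real}, and $\widehat{A}$ is its completion. By Hensel's lemma, the condition on $\kappa$ says exactly that $\frac12\in A$ and $A$ has a point.

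\begin{thm}[Candidates]\label{nec}
If $\psd(A)=\Sos{A}$, then $\widehat{A}$ is isomorphic to one of the rings
$$
{\rm(1)}\ \kappa[[x,y]],\qquad{\rm(2)}\ \kappa[[x,y,z]]/(zx,zy),\qquad{\rm(3)}\ \kappa[[x,y,z]]/(z^2-F),
$$
with $F$ of one of the following types, where $a,b\in\kappa$:
\begin{itemize}
\item[(i)] $ax^2+by^{2k}$, with $a\notin-\Sos{\kappa}$, $b\neq0$, $k\geq1$,
\item[(ii)] $ax^2+y^{2k+1}$, with $a\notin-\Sos{\kappa}$, $k\geq1$,
\item[(iii)] $ax^2$, with $a\notin-\Sos{\kappa}$,
\item[(iv)] $x^2y+(-1)^kay^k$, with $a\notin-\Sos{\kappa}$, $k\geq3$,
\item[(v)] $x^2y$,
\item[(vi)] $x^3+axy^2+by^3$, irreducible over $\kappa$,
\item[(vii)] $x^3+ay^4$, with $a\notin-\Sos{\kappa}$,
\item[(viii)] $x^3+xy^3$,
\item[(ix)] $x^3+y^5$.
\end{itemize}
Moreover, in case {\rm(3.i)} the coefficients satisfy:
\begin{itemize}
\item[$(*)$] if $c\in\kappa$ is nonnegative in every ordering of $\kappa$ in which $a>0$ or $b>0$, then $c\in\Sos{\kappa}$.
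\end{itemize}
\end{thm}

The \emph{level} of a non-real field is the least number of squares with sum $-1$. Let $\tau(\kappa)\leq\infty$ be the supremum of the levels of the non-real finite extensions of $\kappa$.

\begin{thm}[Affirmative cases]\label{suf}
Suppose that $\widehat{A}$ is isomorphic to one of the rings of Theorem~\ref{nec}, and that $(*)$ holds in case {\rm(3.i)}. Then $\psd(A)=\Sos{A}$ and
$$
p(A)\leq2p(\kappa((x,y)))\leq4\tau(\kappa).
$$
\end{thm}

Without its last assertion, Theorem~\ref{nec} is \cite[Thm.~1.5]{f2}. Theorem~\ref{suf} contains \cite[Thm.~1.8]{f2}, which assumes that $\tau(\kappa)<\infty$ and that $a$ is a nonzero sum of squares in cases (i)--(iii). For such $a$ condition $(*)$ is automatic. Since neither assumption is needed here, we obtain a characterization over every formally real residue field.

\begin{cor}[Full characterization]\label{full}
The following conditions are equivalent:
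\begin{itemize}
\item[(a)] $\psd(A)=\Sos{A}$.
\item[(b)] $\psd(\widehat{A})\subset\Sos{\widehat{A}}+\gtm^3\widehat{A}$.
\item[(c)] $\widehat{A}$ is isomorphic to a ring of Theorem~\ref{nec}, with $(*)$ in case {\rm(3.i)}.
\end{itemize}
\end{cor}

If $\kappa$ has only one ordering, then $a\notin-\Sos{\kappa}$ means $a>0$ and $(*)$ can be dropped. This gives \cite[Cor.~1.9]{f2}. (The condition $b>0$ printed in item (i) there should read $b\neq0$, as in the two theorems from which it is deduced.)

\subsection*{The method and its sources}
The only earlier proof of \cite[Thm.~1.8]{f2} that we know is the original one. It approximates positive semidefinite series by polynomials, which requires control of their Puiseux roots. It then blows up, removes denominators and passes to the limit by strong Artin approximation. The series $F$ of order $3$ need a separate long argument \cite[Thm.~5.5]{f2}, which relies on the representation theorem of \cite{frs2}.

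We use none of these steps. Let $B=\kappa[[x,y,z]]/(z^2-F)$ have field of fractions $K$, and write $f\in\psd(B)$ as $\ip{v}{v}$ with $v\in K^n$. An explicit formula gives a self-dual $B$-lattice that contains $v$. This lattice is free over $\kappa[[x,y]]$, and so it contains a vector $m$ with $\ip{m}{m}=h+zg$, where $h,g\in\kappa[[x,y]]$ and $g$ is a unit. For the isolated singularities in the list, positivity forces $h$ to be a unit too. Hence $m$ splits off, and by induction the lattice has an orthogonal basis. Expanding $v$ in this basis writes $f$ as a sum of squares. The non-isolated singularities (iii) and (v) reduce to their normalizations by a reflection.

The formula for the lattice is a form of Kneser's neighbour construction \cite{k}, and we pass from $B$ to $\kappa[[x,y]]$ by a Scharlau transfer \cite[Ch.~VII]{l}. For \emph{regular} schemes of dimension $2$, the construction of unimodular forms from reflexive lattices is classical; see Colliot-Th\'el\`ene and Sansuc \cite{cs}. Dritschel, Klep, McCullough and Vol\v{c}i\v{c} \cite[\S3]{dkmv} recently used it to factor positive semidefinite matrices on nonsingular real surfaces. Our contribution is the splitting argument at a singular point (Theorem~\ref{key}). Correcting a sum of squares on the normalization by an orthogonal transformation is an idea found, for two squares, in \cite{rz} and \cite[Ex.~A.2]{f2}. Our proof of Theorem~\ref{nec} shortens that of \cite[\S3]{f2} and borrows most of its test elements. Arnold's weighted reduction \cite{a} replaces the finite determinacy theorem and the explicit coordinate changes.

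Beyond textbook commutative algebra and quadratic forms over fields, we use three published results: the formal Positivstellensatz, Rotthaus' approximation theorem and, only for the last inequality in Theorem~\ref{suf}, Scheiderer's bound \cite[Prop.~5.17]{sch1}
\begin{equation}\label{tau}
p(\kappa[[x,y]])\leq2\tau(\kappa).
\end{equation}
The first two are stated in \S\ref{compl}.

\subsection*{Structure of the article}
Section~\ref{s2} collects elementary facts on formal rings, and Section~\ref{s3} proves Theorem~\ref{nec}. Section~\ref{s4} contains the lattice argument, from which Theorem~\ref{suf} is deduced in Section~\ref{s5}. These two sections do not depend on Section~\ref{s3}. Section~\ref{s6} gives a consequence for preorderings, and Appendix~\ref{ap} illustrates condition $(*)$.

\section{Basic tools for formal rings}\label{s2}

Throughout, $\kappa$ is a formally real field. A \emph{positive constant} is a nonzero element of $\Sos{\kappa}$. We write $\omega(f)$ for the order of a series $f$ and $\ini(f)$ for its initial form.

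\subsection{Formal rings}
Let $B=\kappa[[x_1,\ldots,x_n]]/\gta$ be a nonzero ring, with maximal ideal $\gtm$. The binomial series gives
\begin{equation}\label{unit}
\text{every unit of $B$ has the form $cu^2$, where $c\in\kappa$ is its constant term.}
\end{equation}
Since $\kappa$ is formally real,
\begin{equation}\label{real}
a_1^2+\cdots+a_r^2\in\gtm\quad\Longrightarrow\quad a_1,\ldots,a_r\in\gtm.
\end{equation}
At each point of $B$ we put $\rho:=(x_1^2+\cdots+x_n^2)^{1/2}$.

\begin{lem}\label{est}
If $h\in\gtm^r$, there is a positive constant $C$ such that $|h|\leq C\rho^r$ at every point of $B$. If $h\in\gtm^{r+1}$, every positive constant $C$ has this property.
\end{lem}
\begin{proof}
Write $h=\sum_{|\nu|=r}h_\nu x^\nu$. By \eqref{unit} the elements $1+h_\nu(0)^2\pm h_\nu$ are sums of squares, so $C=\sum_\nu(1+h_\nu(0)^2)$ works. If $h\in\gtm^{r+1}$, we can take $h_\nu\in\gtm$. Then $\veps\pm h_\nu$ is a sum of squares for every positive constant $\veps$.
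\end{proof}

\subsection{Passing to the completion}\label{compl}
The \emph{formal Positivstellensatz} \cite[Prop.~4.4.1]{bcr} says that an element $f$ of a ring is positive semidefinite if and only if $sf=f^{2m}+t$ for some $m\geq0$ and some sums of squares $s,t$. \emph{Rotthaus' theorem} \cite[Thm.~4.2]{rt} implies that a finite system of polynomial equations over an excellent henselian local ring $A\supset\Q$ has a solution in $A$ if it has one in $\widehat{A}$.

\begin{lem}\label{hat}
Let $(A,\gtm)$ be an excellent henselian local ring with residue field $\kappa$.
\begin{itemize}
\item[(i)] We have $p(A)\leq p(\widehat{A})$. If $\psd(\widehat{A})=\Sos{\widehat{A}}$, then $\psd(A)=\Sos{A}$.
\item[(ii)] If $\psd(A)=\Sos{A}$, then $\psd(\widehat{A})\subset\Sos{\widehat{A}}+\gtm^3\widehat{A}$.
\end{itemize}
\end{lem}
\begin{proof}
As $\kappa$ has characteristic $0$, the ring $A$ contains $\Q$. By Cohen's theorem $\widehat{A}\cong\kappa[[x_1,\ldots,x_n]]/\gta$.

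(i) Note that $\psd(A)\subset\psd(\widehat{A})$, and apply Rotthaus' theorem to the equation $f=X_1^2+\cdots+X_r^2$.

(ii) Given $f\in\psd(\widehat{A})$, choose $g\in A$ congruent to $f+(\sum x_i^2)^2$ modulo $\gtm^5\widehat{A}$. By Lemma~\ref{est}, $g\geq f\geq0$ at every point of $\widehat{A}$. Hence $sg=g^{2m}+t$ with $s,t\in\Sos{\widehat{A}}$. By Rotthaus' theorem there is such an identity with $s,t\in\Sos{A}$. Thus $g\in\psd(A)=\Sos{A}$, while $f-g\in\gtm^4\widehat{A}$.
\end{proof}

\subsection{Weighted normal forms}
Two series are \emph{right equivalent} if a $\kappa$-automorphism of $\kappa[[x,y]]$ takes one to the other. The following standard reduction \cite{a} works over any field.

\begin{lem}\label{nf}
Give $x,y$ positive integer weights $w_1,w_2$. Let $F\in\kappa[[x,y]]$ be the sum of a weighted homogeneous polynomial $F_0$ of weight $d$ and of terms of weight $>d$. Let $T$ be the set of monomials of weight $>d$ outside the ideal $J=(\partial_xF_0,\partial_yF_0)$. Then $F$ is right equivalent to $F_0+\sum_{m\in T}c_mm$ for some $c_m\in\kappa$.
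\end{lem}
\begin{proof}
For $e=d+1,d+2,\ldots$ in turn, let $G$ be the sum of those terms of the current series that have weight $e$ and lie in $J$. Write $G=u\,\partial_xF_0+v\,\partial_yF_0$ with $u,v$ weighted homogeneous of weights $e-d+w_1$ and $e-d+w_2$. The substitution $(x,y)\mapsto(x-u,y-v)$ changes the series by $-G$ plus terms of weight $>e$. The composites of these substitutions converge. The limit is an automorphism, because it induces the identity on the graded ring of the weight filtration.
\end{proof}

We need the following instances, where $a,b\neq0$, $\ell\geq2$ and $k\geq3$:
\begin{equation}\label{table}
\begin{array}{l|c|c|l|l}
F_0&(w_1,w_2)&d&\text{$J$ contains}&T\\ \hline
ax^2&(1,1)&2&x&y^j\ (j\geq3)\\
x^2y&(1,1)&3&x^2,\ xy&y^j\ (j\geq4)\\
x^3&(1,1)&3&x^2&xy^{j-1},\ y^j\ (j\geq4)\\
ax^2+by^\ell&(\ell,2)&2\ell&x,\ y^{\ell-1}&\varnothing\\
x^2y+by^k&(k-1,2)&2k&x^3,\ xy,\ y^k&\varnothing\\
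\text{irreducible cubic}&(1,1)&3&(x,y)^3&\varnothing\\
x^3+by^4&(4,3)&12&x^2,\ y^3&\varnothing\\
x^3+bxy^3&(3,2)&9&x^3,\ xy^2,\ y^5&\varnothing\\
x^3+by^5&(5,3)&15&x^2,\ y^4&\varnothing
\end{array}
\end{equation}
For an irreducible cubic form the two partial derivatives are coprime quadratic forms, so their products with $x$ and $y$ are four linearly independent cubic forms.

\section{The list of candidates}\label{s3}

In this section we prove Theorem~\ref{nec}. Embedding dimension $2$ gives case (1). Otherwise $B:=\widehat{A}=\kappa[[x,y,z]]/\gta$, where $\gta$ has height $1$ and lies in the square of $\gtn:=(x,y,z)$. Let $\gtm$ now denote the maximal ideal of $B$. By Lemma~\ref{hat}(ii),
\begin{equation}\label{mod3}
\psd(B)\subset\Sos{B}+\gtm^3,
\end{equation}
and this is the only hypothesis that we use.

\begin{lem}[Obstructions]\label{obs}
Under \eqref{mod3} the following hold.
\begin{itemize}
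\item[(i)] No element of $\gtm\setminus\gtm^2$ is positive semidefinite.
\item[(ii)] There is no $G\in\gtm^4$ such that $z^2\leq G$ at every point of $B$.
\item[(iii)] If the quadratic parts of all elements of $\gta$ vanish at $e\in\kappa^3\setminus\{0\}$, then so do the initial forms of all nonzero elements of $\gta$.
\end{itemize}
\end{lem}
\begin{proof}
(i) follows from \eqref{mod3} and \eqref{real}. In (ii), Lemma~\ref{est} would give $z^2\leq C\rho^4$, and then $z+(1+C)(x^2+y^2+z^2)$ would contradict (i).

(iii) We may take $e=(0,0,1)$. Suppose that $\varphi\in\gta$ has order $r$ and $\ini(\varphi)(e)\neq0$. Then $\varphi(0,0,z)$ is $z^r$ times a unit, so $z^r=xg+yh$ in $B$ with $g,h\in\gtm^{r-1}$. By Cauchy--Schwarz and Lemma~\ref{est}, $z^{2r}\leq C(x^2+y^2)\rho^{2r-2}$ at every point. Where $x^2+y^2<z^2$, this gives $z^2\leq2^{r-1}C(x^2+y^2)$. Therefore
$$
q:=(1+2^{r-1}C)(x^2+y^2)-z^2\in\psd(B).
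$$
By \eqref{mod3} and \eqref{real}, $q$ is a sum of squares of linear forms plus the quadratic part of an element of $\gta$. Evaluating at $e$ gives $-1\in\Sos{\kappa}$, which is false.
\end{proof}

\subsection{The shape of the ideal}
As $\gta\neq0$ and $\kappa$ is infinite, Lemma~\ref{obs}(iii) shows that $\gta$ contains a series of order $2$. Write $\gta=\varphi\gtb$, where $\varphi\in\gtn$ and the elements of the ideal $\gtb$ have no common factor.

Suppose first that $\gtb$ is proper. Then $\varphi$ has order $1$, so we may take $\varphi=z$, and the space $W$ of linear parts of elements of $\gtb$ is nonzero. We have $z\notin W$. Indeed, if $z-h\in\gtb$ with $h\in\gtn^2$, then $z^2=zh$ in $B$, so $z^2\leq h^2$ at every point, against Lemma~\ref{obs}(ii). Hence we may take $x\in\gtb$. Since $\gtb\not\subset(x)$, it also contains a nonzero $\psi\in\kappa[[y,z]]$.

If $\dim W=1$, the quadratic parts of the elements of $\gta$ are multiples of $zx$. By Lemma~\ref{obs}(iii) the nonzero form $\ini(z\psi)\in\kappa[y,z]$ would vanish on the whole plane $x=0$. So $\dim W=2$, and we may take $x,y\in\gtb$. If $\gtb\neq(x,y)$, then $z$ is nilpotent in $B$ and hence positive semidefinite, against Lemma~\ref{obs}(i). Thus $\gta=(zx,zy)$, which is case (2).

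Suppose from now on that $\gta=(\varphi)$, so $\omega(\varphi)=2$. By Weierstrass preparation and completion of the square we may take $\varphi=z^2-F(x,y)$ with $\omega(F)\geq2$. Lemma~\ref{obs}(ii) gives $\omega(F)\leq3$. The isomorphism class of $B$ is unchanged if we replace $F$ by a right equivalent series or multiply it by a nonzero square of $\kappa$.

\subsection{Order two}
Diagonalize $\ini(F)$ and apply Lemma~\ref{nf} once or twice. By \eqref{table} we may assume that $F=ax^2+by^\ell$ with $a\neq0$, $b\in\kappa$ and $\ell\geq2$. If $\ell=2$ and $b\notin-\Sos{\kappa}$, interchange $x$ and $y$. We claim that now $a\notin-\Sos{\kappa}$.

Otherwise $z^2\leq by^\ell$ at every point, and $b\in-\Sos{\kappa}$ if $\ell=2$. If $b=0$ or $\ell=2$, Lemma~\ref{obs}(ii) fails for $G=0$. If $\ell\geq4$, it fails for $G=by^\ell$. If $\ell=3$ and $b\neq0$, then $by\in\psd(B)$, against Lemma~\ref{obs}(i). This proves the claim.

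For $b=0$ we have type (iii). For $b\neq0$ and $\ell=2k+1$ we have type (ii), because $F(b^{k+1}x,by)=b^{2k+2}(ax^2+y^{2k+1})$. For $b\neq0$ and $\ell=2k$ we have type (i), and we must prove $(*)$.

Let $c$ be as in $(*)$. At a point of $B$ where $c<0$ we have $a,b<0$, so $z^2=F$ forces $y=0$. Hence $cy^2\in\psd(B)$. Taking quadratic parts in \eqref{mod3} gives
$$
cy^2=\sum_il_i^2+\lambda(z^2-\ini(F))
$$
with linear forms $l_i$ and $\lambda\in\kappa$. Evaluation at $(0,0,1)$ and $(1,0,0)$ shows that $-\lambda$ and $\lambda a$ are sums of squares. As $a$ is positive in some ordering, $\lambda=0$. Evaluation at $(0,1,0)$ now gives $c\in\Sos{\kappa}$.

\subsection{Order three}
Replacing $F$ by $\lambda^{-2}F(\lambda x,\lambda y)$ multiplies $\ini(F)$ by any given $\lambda\neq0$. A binary cubic form is irreducible, or has a simple linear factor, or is a scalar multiple of a cube. After a linear change we are therefore in one of three cases.

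\smallskip
\noindent{\sc Case 1.} \emph{$\ini(F)=x^3+axy^2+by^3$ is irreducible.} Lemma~\ref{nf} gives type (vi).

\smallskip
\noindent{\sc Case 2.} \emph{$\ini(F)=x^2y+by^3$ with $b\in\kappa$.} Applying Lemma~\ref{nf} once or twice, we reach type (v) or $F=x^2y+a(-y)^k$ with $a\neq0$ and $k\geq3$. If $a\in-\Sos{\kappa}$, then $y<0$ would imply $z^2=F<0$. So $y\in\psd(B)$, against Lemma~\ref{obs}(i). Hence we have type (iv).

\smallskip
\noindent{\sc Case 3.} \emph{$\ini(F)=x^3$.} By Lemma~\ref{nf} we may take $F=x^3+x\phi(y)+\psi(y)$ with $\omega(\phi)\geq3$ and $\omega(\psi)\geq4$. Suppose that $\omega(\phi)\geq4$ and $\omega(\psi)\geq6$. Lemma~\ref{est} for $\kappa[[y]]$ gives a positive constant $C$ with $|\phi|\leq Cy^4$ and $|\psi|\leq Cy^6$. At a point where $x+(1+2C)y^2<0$ we would have $x<0$ and
$$
|x\phi+\psi|\leq\frac{2C}{1+2C}|x|^3<|x|^3,
$$
so $z^2=F<0$. Thus $x+(1+2C)y^2\in\psd(B)$, against Lemma~\ref{obs}(i).

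Three possibilities remain: $\omega(\psi)=4$; or $\omega(\psi)\geq5$ and $\omega(\phi)=3$; or $\omega(\psi)=5$ and $\omega(\phi)\geq4$. By the last three rows of \eqref{table}, $F$ is right equivalent to $x^3+by^4$, $x^3+bxy^3$ or $x^3+by^5$ respectively, with $b\neq0$. In the first case $b\notin-\Sos{\kappa}$, since otherwise $x\in\psd(B)$. This is type (vii). In the other two, $b^{-6}F(b^2x,by)$ is of type (viii) or (ix). Theorem~\ref{nec} is proved.\qed

\section{Self-dual lattices}\label{s4}

From now on $R:=\kappa[[x,y]]$, and $Q:=\kappa((x,y))$ is its field of fractions. Over any ring we write $\ip{v}{w}:=\sum_iv_iw_i$.

\subsection{Construction of self-dual lattices}
Let $V$ be a finite-dimensional $Q$-vector space with a nondegenerate symmetric bilinear form $\beta$. A \emph{lattice} is a finitely generated $R$-submodule that spans $V$. The \emph{dual} of a finitely generated submodule $N\subset V$ is
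$$
N^\#:=\{w\in V:\ \beta(w,N)\subset R\}.
$$
We use the same notation over the localizations of $R$. Duals commute with localization. As $R$ is the intersection of the discrete valuation rings $R_\gtp$, where $\gtp$ runs over the primes of height $1$, we have
\begin{equation}\label{cap}
N^\#=\bigcap_\gtp(N_\gtp)^\#.
\end{equation}

If $\Lambda$ is a lattice, then $\Lambda^\#\cong\operatorname{Hom}_R(\Lambda,R)$ is a \emph{free} lattice. Indeed, dualizing a presentation of $\Lambda$ exhibits $\Lambda^\#$ as the kernel of a map between finite free modules, and $R$ is local of global dimension $2$. In particular a lattice $M$ with $M=M^\#$ is \emph{unimodular}: it is free, and the Gram matrix of $\beta$ in a basis is invertible over $R$.

\begin{lem}\label{lat}
Let $L=L^\#$ be a lattice and let $N\subset V$ be a finitely generated submodule with $\beta(N,N)\subset R$. Then
$$
M:=\big(N+(L\cap N^\#)\big)^\#
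$$
is a lattice with $N\subset M=M^\#$.
\end{lem}
\begin{proof}
Since $L\cap N^\#=(L+N)^\#$ is a lattice, so are $\Lambda:=N+(L\cap N^\#)$ and $M=\Lambda^\#$. Let $\gtp$ have height $1$. Lattices over $R_\gtp$ are free, hence equal to their double duals. Using $N\subset N^\#$ in the third equality, we get
$$
M_\gtp=N_\gtp^\#\cap(L_\gtp+N_\gtp)^{\#\#}=N_\gtp^\#\cap(L_\gtp+N_\gtp)=N_\gtp+(L_\gtp\cap N_\gtp^\#)=\Lambda_\gtp.
$$
By \eqref{cap}, $M^\#=\Lambda^\#=M$ and $M=\bigcap_\gtp M_\gtp\supset N$.
\end{proof}

\subsection{Double points}
The next result is our main tool.

\begin{thm}[Splitting]\label{key}
Let $F\in R$ be a non-unit that is not a square in $Q$. Let $B:=R[z]/(z^2-F)$ and let $K=Q\oplus Qz$ be its field of fractions. Assume:
\begin{itemize}
\item[(H)] if $h,g\in R$, $h+zg\in\Sos{K}$ and $g$ is a unit, then $h$ is a unit.
\end{itemize}
Then every $f\in B\cap\Sos{K}$ can be written as $f=\sum_ic_ia_i^2$ with $a_i\in B$ and $c_i\in\kappa\cap\Sos{K}$.
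\end{thm}
\begin{proof}
Write $f=\ip{v}{v}$ with $v\in V:=K^n$. For $w,w'\in V$ let $\beta(w,w')\in Q$ be the coefficient of $z$ in $\ip{w}{w'}$. Then $\beta$ is symmetric and $Q$-bilinear, and
\begin{equation}\label{tr}
\beta(zw,w')=\beta(w,zw'),\qquad\ip{w}{w'}=\beta(zw,w')+z\,\beta(w,w').
\end{equation}
On each coordinate, the Gram matrix of $\beta$ in the basis $1,z$ is $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. So $\beta$ is nondegenerate and $L:=B^n$ is self-dual. The module $N:=Bv$ satisfies $\beta(N,N)\subset R$, because $f\in B$. Let $M\ni v$ be the unimodular lattice of Lemma~\ref{lat}. By the first identity in \eqref{tr}, duals of $B$-modules are $B$-modules, so $M$ is a $B$-module. By the second, $\ip{M}{M}\subset B$.

We claim: \emph{every $B$-submodule $M'\subset M$ that is unimodular for $\beta$ has a $B$-basis $(m_i)$ that is orthogonal for $\ip{\cdot}{\cdot}$ and such that each $\ip{m_i}{m_i}$ is a unit of $B$.}

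We argue by induction on the rank of $M'$ over $R$. If $M'\neq0$, its Gram matrix has an entry that is a unit. By polarization, $\beta(m,m)$ is a unit for some $m\in M'$. So $\ip{m}{m}=h+zg$ with $g$ a unit of $R$. This element is a sum of $n$ squares in $K$, so (H) shows that it is a unit of $B$. Consequently
$$
M'=Bm\oplus M'',\qquad M'':=\{w\in M':\ \ip{w}{m}=0\},
$$
the projection onto $Bm$ being $w\mapsto\ip{w}{m}\ip{m}{m}^{-1}m$. The $B$-module $M''$ is a direct summand of $M'$, hence free over $R$. It is unimodular because the sum is also orthogonal for $\beta$. The claim follows by induction.

Take such a basis of $M$. By \eqref{unit} we can rescale it so that $c_i:=\ip{m_i}{m_i}\in\kappa$, and clearly $c_i\in\Sos{K}$. If $v=\sum_ia_im_i$, then $f=\sum_ic_ia_i^2$.
\end{proof}

\subsection{The regular case and the number of squares}
Lemma~\ref{lat} also yields the known facts about $R$ that we need; compare \cite[Thm.~4.1]{sch1}, \cite[\S3]{hu} and \cite{frs2}.

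\begin{lem}\label{gram}
If $v_1,\ldots,v_r\in Q^n$ and all $\ip{v_i}{v_j}$ lie in $R$, then there are $v_1',\ldots,v_r'\in R^n$ with $\ip{v_i'}{v_j'}=\ip{v_i}{v_j}$ for all $i,j$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lat} to $\beta=\ip{\cdot}{\cdot}$, $L=R^n$ and $N=\sum_iRv_i$. Splitting off one vector at a time as above, we find an orthogonal basis $(m_i)$ of $M$ with $c_i:=\ip{m_i}{m_i}\in\kappa\setminus\{0\}$. The forms $\sum c_iX_i^2$ and $\sum X_i^2$ are isometric over $Q\subset\kappa((x))((y))$. An anisotropic form over a field $k$ stays anisotropic over $k((t))$, as one sees from the terms of lowest order. Hence the map of Witt rings $W(\kappa)\to W(Q)$ is injective, and the two forms are isometric over $\kappa$. So $M$ has an orthonormal basis. Let $v_i'$ be the coordinate vector of $v_i$ in that basis.
\end{proof}

\begin{cor}\label{reg}
Put $p:=p(Q)$.
\begin{itemize}
\item[(i)] If $S$ is $R$, $\kappa[[y]]$ or $\kappa$, then $\psd(S)=\Sos{S}$ and $p(S)\leq p$.
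\item[(ii)] For every $F\in R$ we have $p(R[z]/(z^2-F))\leq2p$.
\end{itemize}
\end{cor}
\begin{proof}
(i) By Artin--Schreier $\psd(R)\subset\Sos{Q}$, so Lemma~\ref{gram} with $r=1$ settles $S=R$. The other two rings are retracts of $R$.

(ii) We may assume $p<\infty$. A sum of squares has the form
$$
f=\ip{u+zv}{u+zv}=\ip{u}{u}+2z\ip{u}{v}+z^2\ip{v}{v},\qquad u,v\in R^n.
$$
The space $Qu+Qv$ has an orthogonal basis of at most two vectors $e$, and each $\ip{e}{e}$ is a sum of $p$ squares in $Q$. So this space embeds isometrically in $Q^{2p}$. By Lemma~\ref{gram} we can replace $u,v$ by vectors of $R^{2p}$ without changing $f$.
\end{proof}

\section{Proof of Theorem~\ref{suf}}\label{s5}

Let $B:=\widehat{A}$. By Lemma~\ref{hat}(i) it suffices to prove that $\psd(B)=\Sos{B}$ and $p(B)\leq2p(Q)$, since $p(Q)\leq p(R)\leq2\tau(\kappa)$ by \eqref{tau}. Corollary~\ref{reg} settles case (1), and it gives the bound on $p(B)$ in case (3).

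In case (2), let $f\in\psd(B)$. If $f$ is a unit, its constant term lies in $\psd(\kappa)$, and \eqref{unit} and Corollary~\ref{reg}(i) apply. Otherwise $f=f_1(x,y)+f_2(z)$, where $f_1$ and $f_2$ are the images of $f$ in $B/(z)$ and $B/(x,y)$. By Corollary~\ref{reg}(i), $f_1=\sum a_i(x,y)^2$ and $f_2=\sum b_i(z)^2$, with at most $p(Q)$ terms each. By \eqref{real} the $a_i$ and $b_i$ have no constant term. So $a_ib_i=0$ in $B$, and $f=\sum(a_i+b_i)^2$.

It remains to show that $\psd(B)\subset\Sos{B}$ in case (3).

\subsection{Isolated singularities}
Let $F$ be of any type except (iii) and (v). It is a squarefree non-unit, so it is not a square in $Q$. Let $K$ be the field of fractions of $B$. By Artin--Schreier, $\psd(B)\subset\Sos{K}$. By Theorem~\ref{key} we only have to verify (H) and the inclusion $\kappa\cap\Sos{K}\subset\Sos{\kappa}$.

Fix an ordering of $\kappa$, and order Laurent series by the sign of their lowest coefficient. By an \emph{arc} we mean a line $\gamma=te$ with $e\in\kappa^2\setminus\{0\}$, or a parabola $\gamma=(-\mu t^2,\pm t)$ with $\mu\in\kappa$. For each arc there are coordinates $t,u$ of $R$ in which $h\mapsto h(\gamma)$ is the substitution $u=0$. The inclusion $Q\subset\kappa((t))((u))$ then orders $Q$ so that each $h\in R$ with $h(\gamma)\neq0$ has the sign of $h(\gamma)$. If $F(\gamma)>0$, this ordering extends to $K$ with either sign of $z$. Hence, for $h,g\in R$ with $h+zg\in\Sos{K}$,
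\begin{equation}\label{arc}
F(\gamma)>0\quad\Longrightarrow\quad h(\gamma)\geq0\ \text{ and }\ h(\gamma)^2\geq F(\gamma)g(\gamma)^2.
\end{equation}

\subsubsection*{The constants}
Let $c\in\kappa\cap\Sos{K}$. By \eqref{arc}, $c\geq0$ in every ordering of $\kappa$ for which $F$ is positive on some arc. Except in type (i), $F$ has odd order along some line, so these are all the orderings. In type (i) the coordinate axes show that they include all orderings with $a>0$ or $b>0$, and $(*)$ applies. In both cases $c\in\Sos{\kappa}$.

\subsubsection*{Condition {\rm(H)}}
Suppose that $h+zg\in\Sos{K}$ with $g(0)\neq0$ and $h(0)=0$. Fix an ordering of $\kappa$, chosen with $a>0$ in types (i), (ii), (iv) and (vii). Let $P:=\ini(F)$ and let $l$ be the linear part of $h$. If $P(e)>0$, then $F(te)g(te)^2$ is positive of order $\leq3$. By \eqref{arc}, $h(te)$ is then positive of order $1$. Thus, for $e\in\kappa^2$,
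\begin{equation}\label{lin}
P(e)>0\quad\Longrightarrow\quad l(e)>0.
\end{equation}
Each type now leads to a contradiction.

\smallskip
\noindent\emph{Types} (i), (ii). We have $P(\pm1,0)=a>0$, but $l(1,0)$ and $l(-1,0)$ cannot both be positive.

\smallskip
\noindent\emph{Type} (iv). Here $P$ is $x^2y$ or $x^2y-ay^3$, so $P(\pm1,\veps)>0$ for $\veps=1/(1+a)$. Adding the two inequalities given by \eqref{lin}, we get $l(0,1)>0$. Then $h(0,-t)<0$ while $F(0,-t)=at^k>0$, against \eqref{arc}.

\smallskip
\noindent\emph{Type} (vi). Choose $e\neq0$ with $l(e)=0$. As $P$ is an irreducible cubic, one of $P(e)$ and $P(-e)$ is positive, against \eqref{lin}.

\smallskip
\noindent\emph{Types} (vii), (viii), (ix). Here $P=x^3$, so $l(1,\lambda)>0$ for all $\lambda\in\kappa$. Hence $l=cx$ with $c>0$. Let $d$ be the coefficient of $y^2$ in $h$, and choose $\mu>0$ with $c\mu>d$. On both arcs $\gamma=(-\mu t^2,\pm t)$ we have $h(\gamma)=(d-c\mu)t^2+\cdots<0$. The lowest term of $F(\gamma)$ is $at^4$, $\mp\mu t^5$ or $\pm t^5$ respectively. So $F$ is positive on one of the two arcs, against \eqref{arc}.

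\subsection{Non-isolated singularities}
In types (iii) and (v) we have $F=\delta x^2$ with $\delta=a$ or $\delta=y$. Put $S:=R[w]/(w^2-\delta)$. The substitution $z=xw$ identifies $B$ with the subring
$$
R+xwR=\kappa[[y]]+xS\subset S.
$$
If $\delta=y$, then $S=\kappa[[x,w]]$. If $\delta=a$, then $S$ is $R\times R$ or $\kappa(\sqrt{a})[[x,y]]$, and $\kappa(\sqrt{a})$ is formally real because $a\notin-\Sos{\kappa}$. So $S$ is a product of one or two rings $k[[x,t]]$ with $k$ formally real.

Let $f\in\psd(B)$. Apply Corollary~\ref{reg}(i) to the factors of $S$ and to $B/xS=\kappa[[y]]$. For a common $n$ we obtain $v\in S^n$ and $v_0\in\kappa[[y]]^n$ with
$$
f=\ip{v}{v}\equiv\ip{v_0}{v_0}\pmod{xS}.
$$
It is enough to find $v'\in S^n$ with $\ip{v'}{v'}=f$ and $v'\equiv v_0\pmod{xS}$, for then $v'\in B^n$.

We do this in each factor $k[[x,t]]$, with congruences taken modulo $x$. If $v\equiv v_0$, take $v'=v$. Otherwise $v-v_0\equiv t^je$ with $j\geq0$, $e\in k[[t]]^n$ and $e(0)\neq0$. As $k$ is formally real, $\ip{e}{e}$ is a unit. Expanding $\ip{v-t^je}{v-t^je}\equiv\ip{v}{v}$ and cancelling $t^j$ gives $2\ip{v}{e}\equiv t^j\ip{e}{e}$. Therefore the reflected vector
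$$
v':=v-\frac{2\ip{v}{e}}{\ip{e}{e}}\,e
$$
satisfies $\ip{v'}{v'}=\ip{v}{v}$ and $v'\equiv v-t^je\equiv v_0$. Theorem~\ref{suf} is proved.\qed

\begin{proof}[Proof of Corollary~\ref{full}]
Lemma~\ref{hat}(ii) gives (a)$\Rightarrow$(b), Section~\ref{s3} gives (b)$\Rightarrow$(c), and Theorem~\ref{suf} gives (c)$\Rightarrow$(a).
\end{proof}

\section{Application: Principal saturated preorderings}\label{s6}

The preordering $\Sos{A}+F\Sos{A}$ is \emph{saturated} if it contains every element of $A$ that is nonnegative at all points where $F\geq0$. As in \cite{sch2,sch3} and \cite[\S6]{f2}, sums of squares on the double cover give saturation. The restrictions on $\kappa$ made there can now be removed from this implication.

\begin{cor}
Let $A$ be an excellent henselian regular local ring of dimension $2$ with formally real residue field $\kappa$, and let $F\in A$. Suppose that, for some isomorphism $\widehat{A}\cong\kappa[[x,y]]$ and some $c\in\kappa\setminus\{0\}$, the series $c^2F$ is of one of the types {\rm(i)--(ix)}, with $(*)$ in type {\rm(i)}. Then $\Sos{A}+F\Sos{A}$ is saturated.
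\end{cor}
\begin{proof}
If $f\in A$ is nonnegative wherever $F\geq0$, it is positive semidefinite in $\widehat{A}[z]/(z^2-F)$. By Theorem~\ref{suf}, $f=\sum(a_i+zb_i)^2$ with $a_i,b_i\in\widehat{A}$. Hence $f=\sum a_i^2+F\sum b_i^2$. By Rotthaus' theorem this equation also has a solution in $A$.
\end{proof}

\appendix

\section{Examples}\label{ap}

\begin{example}
Condition $(*)$ can fail. Take $\kappa=\R((t))$ and $a=b=t$. The element $c=t$ is positive wherever $a$ or $b$ is, and it is not a sum of squares. So the ring $\kappa[[x,y,z]]/(z^2-tx^2-ty^{2k})$ is among the candidates of \cite[Thm.~1.5]{f2}, but its positive semidefinite element $ty^2$ is not a sum of squares.
\end{example}

\begin{example}
Condition $(*)$ holds whenever no ordering makes both $a$ and $b$ negative, but this is not necessary. Take $\kappa=\R((s))((t))$, $a=s$ and $b=t$. The four orderings of $\kappa$ are given by the signs of $s$ and $t$. Every nonzero element is a square times one of $\pm1,\pm s,\pm t,\pm st$, so an element that is positive in three orderings is a square. Thus $(*)$ holds, and every positive semidefinite element of $\kappa[[x,y,z]]/(z^2-sx^2-ty^{2k})$ is a sum of squares.
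\end{example}

\end{document}
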